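\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\first}{\mathrm{first}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Part}{\texttt{Partition}}

\title{A Simple Stochastic Embedding of Digraphs into DAGs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Filtser proved that every weighted digraph with $n$ vertices, $m$ edges and aspect ratio $\Phi$ embeds into a random pair of DAGs with expected distortion $O(\log n\cdot\log\log n)$ and $O((n+m)\log^2(n\Phi))$ edges, and that for polynomial $\Phi$ the pair can be sampled in $\tilde O(m)$ time. We give a short, self-contained proof of the entire theorem. A deterministic inequality reduces the distortion of a path to a sum over its edges. The edges are then handled by a directed low-diameter decomposition that visits the vertices in random order and carves an in-ball and an out-ball around each one still present. The decomposition never estimates the size of a ball and does not distinguish heavy vertices from light ones. One algorithm and one analysis serve both for arbitrary aspect ratio and for near-linear time.
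\end{abstract}

\section{Introduction}

A problem about distances often becomes tractable once the input graph is replaced by a simpler one with similar distances. For undirected graphs, the standard replacement is a random tree. Following Bartal \cite{Bar96,Bar98}, Fakcharoenphol, Rao and Talwar \cite{FRT04} showed that every $n$-point metric has a random dominating tree that stretches each distance by $O(\log n)$ in expectation.

Assadi, Hoppenworth and Wein \cite{AHW25} proposed DAGs as the counterpart of trees for digraphs. A single DAG cannot connect two vertices in both directions, so two are sampled together. We use the formulation of Filtser \cite{Fil25}.

\begin{definition}[Stochastic Embedding into DAGs]
A stochastic embedding of a weighted digraph $G=(V,E,w)$ is a random pair $(D_1,D_2)$ of weighted DAGs on $V$ that always satisfies the following for all distinct $s,t\in V$.
\begin{itemize}
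\item Domination: $d_G(s,t)\le\min\{d_{D_1}(s,t),d_{D_2}(s,t)\}$.
\item Reachability: if $s$ reaches $t$ in $G$, then it does so in exactly one of $D_1,D_2$.
\end{itemize}
The expected distortion is at most $\alpha$ if $\E[\min\{d_{D_1}(s,t),d_{D_2}(s,t)\}]\le\alpha\cdot d_G(s,t)$ whenever $s$ reaches $t$ in $G$. The sparsity is the largest number of edges that either DAG can have.
\end{definition}

For polynomial aspect ratio, \cite{AHW25} obtained expected distortion $O(\log^3n\cdot\log\log n)$ with sparsity $\tilde O(m)$. Filtser improved this to the theorem below. Our contribution is a simpler proof of it.

\begin{theorem}[Main, \cite{Fil25}]\label{thm:main}
Every weighted digraph with $n$ vertices, $m$ edges and aspect ratio $\Phi$ has a stochastic embedding into DAGs with expected distortion $O(\log n\cdot\log\log n)$ and sparsity $O((n+m)\log^2(n\Phi))$. If $\Phi$ is polynomial in $n$, there is an $\tilde O(m)$-time algorithm that w.h.p.\ samples from this embedding.
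\end{theorem}

The only outside tools we use are Dijkstra's algorithm, linear-time computation of strongly connected components, and a Chernoff bound.

\subsection{DAG Cover}
A DAG cover \cite{AHW25} is a collection of dominating DAGs in which every distance is approximated by at least one member. By Markov's inequality and a union bound, $O(\log n)$ independent samples from Theorem~\ref{thm:main} w.h.p.\ form a cover with distortion $O(\log n\cdot\log\log n)$. So the cover of \cite{Fil25} also follows from our proof. Later work has studied structured digraphs \cite{BCC26,AF26} and DAGs with additional vertices \cite{BCC26,HJS26}. We know of no other proof of Theorem~\ref{thm:main}.

\section{Technical Ideas}

\subsection{The Origins: Directed LDDs and Laminar Orders}
A directed low-diameter decomposition (LDD) can be viewed as a random ordered partition into clusters of diameter at most $\Delta$, in which an edge $e$ points backward with probability at most $\beta\cdot w(e)/\Delta$. Bernstein, Nanongkai and Wulff-Nilsen \cite{BNW22} achieved $\beta=O(\log^2n)$. Bringmann, Fischer, Haeupler and Latypov \cite{BFHL25} reached $O(\log n\cdot\log\log n)$ with Seymour's trick \cite{Sey95}, in which the price of a cut is proportional to the logarithm of the factor by which the instance shrinks (see also \cite{Bar98,ENRS00}). Their algorithm selects centers using Cohen's estimates of ball sizes \cite{Coh97}. Li \cite{Li25}, and Li, Mowry and Rao \cite{LMR25}, simplified it by sampling the centers. They first label vertices as heavy or light, and treat the heavy ones by a separate case analysis.

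The embeddings of \cite{AHW25,Fil25} decompose at decreasing scales, obtain an order of $V$ in which all clusters are intervals, and add shortcut edges. Filtser observed that Seymour's trick can be applied across all scales, so that a single edge pays $\beta$ only once. To handle paths, he tracks how each growing ball meets a shortest path, within an induction on four parameters. He then adapts this analysis twice, for large aspect ratio and for approximate ball sizes.

\subsection{Our Proof}
\paragraph{Edges suffice.}
We keep the shortcut edges of \cite{AHW25,Fil25}, whose purpose is to bypass the clusters in which a path was cut. We choose all the bypasses at once, after the order is fixed. For each backward edge of the path, mark the smallest cluster containing it. The path moves forward through the maximal marked clusters, and crossing each costs a constant times its diameter bound. The distortion is therefore bounded by a sum over edges (Lemma~\ref{lem:path}), and no probabilistic statement about paths is needed.

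\paragraph{Random pivots suffice.}
We visit the vertices in random order. If the $i$-th vertex is still present, we remove its in-ball and its out-ball, with a common radius that tends to decrease with $i$. The intersection of the two balls has small diameter, and we recurse on the two differences. An edge reached at step $i$ is charged in proportion to $\log i$. This is affordable because the balls removed at step $i$ typically hold at most an $i^{-1/4}$ fraction of the vertices: a vertex with a larger ball would probably have been removed by an earlier pivot. That argument says nothing about the first pivot. There we use that ``$y$ is in the out-ball of $x$ but not in its in-ball'' is an antisymmetric relation, so few pivots leave a difference containing almost everything. This replaces the treatment of heavy vertices.

\paragraph{Sources of the ingredients.}
Exponential radii in descending windows come from \cite{BFHL25}, and their truncated form is used in \cite{Bar96,Fil25,HHWZ25}. The argument that sampled centers eliminate large balls is Li's \cite{Li25}. Splitting by the in-set and out-set of a random pivot, and using antisymmetry to show progress, appear in algorithms for strong components and reachability \cite{CFHP03,Fin18}. Ignoring very short edges at each scale is a standard device \cite{Bar96}, also used in \cite{Fil25}.

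\section{Preliminaries}
We write $\log$ for $\log_2$, and w.h.p.\ means with probability $1-n^{-c}$ for any desired constant $c$. Weights in $G$ are positive and scaled so that the smallest is $1$. The aspect ratio $\Phi$, the ratio of the largest to the smallest finite distance between distinct vertices, is then the largest finite distance. Isolated vertices can be set aside, so $n\le2m$. As in \cite{Fil25}, arithmetic on reals and sampling a truncated exponential variable take unit time.

For a digraph $H$, the subgraph induced by $A$ is $H[A]$. The out-ball and in-ball of $x$ are $B^+_H(x,r)=\{y:d_H(x,y)\le r\}$ and $B^-_H(x,r)=\{y:d_H(y,x)\le r\}$. The (weak) \emph{diameter} of a set $C$ in $H$ is $\max_{x,y\in C}d_H(x,y)$. In an ordered partition, an edge is \emph{backward} if the part of its head precedes the part of its tail.

The truncated exponential distribution $\mathsf{Texp}(\lambda)$ has density $f(z)=\lambda e^{-\lambda z}/(1-e^{-\lambda})$ on $[0,1]$. Integrating shows that a variable $X$ with this distribution satisfies
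\begin{equation}\label{eq:texp}
f(z)=\lambda\Big(\Pr[X\ge z]+\frac1{e^\lambda-1}\Big)\qquad\text{for } z\in[0,1].
\end{equation}

\section{Algorithm}

\subsection{Laminar Order Algorithm}\label{sec:laminar}
We use an LDD whose loss depends on the size of the cluster in which an edge ends up. It is described in Section~\ref{sec:partition} and analyzed in Section~\ref{sec:ldd}.

\begin{lemma}\label{lem:ldd}
Let $H$ be a digraph with at most $n$ vertices and non-negative weights $w_H$, and let $\Delta>0$. Then $\Part(H,\Delta)$ returns an ordered partition of $V(H)$ into clusters of diameter at most $\Delta$ in $H$. For every edge $e=(u,v)$, writing $C(u)$ for the cluster of $u$,
\[
\Pr[e\text{ is backward}]\le O(\log\log n)\cdot\frac{w_H(e)}{\Delta}\cdot\E\Big[1+\ln\frac{|V(H)|}{|C(u)|}\Big].
\]
\end{lemma}

Choose an integer $h\ge0$ such that $2^h\le4\Phi$ and every strongly connected component (SCC) of $G$ has diameter at most $2^h$. We build ordered partitions $\cP_h,\cP_{h-1},\dots,\cP_{-1}$ of $V$. The first, $\cP_h$, lists the SCCs in topological order. For $j=h-1,\dots,-1$, define
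\[
w_j(e)=\begin{cases}0&\text{if }w(e)\le 2^j/(2n),\\ w(e)&\text{otherwise.}\end{cases}
\]
Obtain $\cP_j$ by replacing each $C\in\cP_{j+1}$ with the list $\Part(G[C],2^{j-1})$, computed with the weights $w_j$.

Restoring the true weights adds at most $2^{j-1}$ to a simple path, so clusters of $\cP_j$ have diameter at most $2^j$ in $G$. In particular $\cP_{-1}$ consists of singletons and defines a total order $<$ on $V$. From now on, a \emph{cluster} of $G$ is a member of some $\cP_j$. Each cluster is an interval of $<$, and any two are nested or disjoint. Let $C^\first$ and $C^\last$ be the two ends of the cluster $C$.

Set $\Delta_C=0$ if $C$ is a singleton, and otherwise $\Delta_C=2^j$ for the least $j$ with $C\in\cP_j$. This bounds the diameter of $C$ in $G$. Let $\Delta_{xy}$ be the least $\Delta_C$ over clusters containing $x$ and $y$, or $\infty$ if there is none. For an edge $e=(u,v)$ define
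\[
\cost(e)=\begin{cases}\Delta_{uv}&\text{if $v<u$ ($e$ is backward),}\\ 0&\text{if $u<v$ ($e$ is forward).}\end{cases}
\]
The cost is finite because edges between SCCs are forward.

\subsection{Single Partition Algorithm}\label{sec:partition}
Put $\tau=\Delta/(2+2\log\log2n)$. The radius for step $i\in\{1,\dots,n\}$ is
\begin{equation}\label{eq:radius}
\rho_i=\tau\cdot(\log\log2n-\log\log2i+X_i),\qquad X_i\sim\mathsf{Texp}(\lambda_i),\quad\lambda_i=2\ln2i.
\end{equation}
Since $X_i\in[0,1]$, we always have $0\le\rho_i\le\Delta/2$. Also, $2k^2\le i$ implies $\log\log2i\ge\log\log2k+1$, and hence
\begin{equation}\label{eq:monotone}
\rho_k\ge\rho_i\qquad\text{whenever }k\le\sqrt{i/2}.
\end{equation}

\begin{algorithm}[ht]
\caption{$\Part(H,\Delta)$}\label{alg:partition}
\DontPrintSemicolon
$A\gets V(H)$, \ $N\gets|V(H)|$\;
Draw a uniformly random order $x_1,\dots,x_N$ of $V(H)$ and, independently, the radii $\rho_1,\dots,\rho_N$\;
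\For{$i=1,\dots,N$}{
 \leIf{$x_i\in A$}{$B_i^\pm\gets B^\pm_{H[A]}(x_i,\rho_i)$}{$B_i^\pm\gets\emptyset$}
 $P_i^-\gets B_i^-\setminus B_i^+$, \quad $K_i\gets B_i^-\cap B_i^+$, \quad $P_i^+\gets B_i^+\setminus B_i^-$\;
 $A\gets A\setminus(B_i^-\cup B_i^+)$\;
}
Form the list $P_1^-,K_1,P_2^-,K_2,\dots,P_N^-,K_N,P_N^+,\dots,P_2^+,P_1^+$, omitting empty sets\label{line:list}\;
Replace each $P_i^\pm$ in the list by $\Part(H[P_i^\pm],\Delta)$, and return the result\;
\end{algorithm}

The procedure is Algorithm~\ref{alg:partition}; the parameter $n$ stays fixed throughout the recursion. Vertices in $A$ are \emph{active}, and $A_i$ is the active set at the start of step $i$. We call the sets in line~\ref{line:list} \emph{parts}, and the parts $K_i$ \emph{cores}.

The pivot $x_i$ is inactive after step $i$, so the parts partition $V(H)$. The sets $P_i^\pm$ exclude $x_i$, so the recursion terminates. Every returned cluster is a core of some call. Any vertex of a core $K_i$ reaches any other through $x_i$ within distance $2\rho_i\le\Delta$. This proves the diameter bound in Lemma~\ref{lem:ldd}.

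\subsection{DAG Construction}\label{sec:dags}
We add two kinds of edges, following \cite{AHW25,Fil25}. Among parallel edges we keep the lightest.

\paragraph{Spanner edges.}
We use the classical $2$-hop spanner of a path \cite{AS87}. Identify $V$ with $\{1,\dots,n\}$ according to $<$. For each $k\le\log n$, pair every vertex with the nearest multiple of $2^k$ on each side of it, when there is one in $V$. For each such pair $a<b$ with $\Delta_{ab}<\infty$, add $(a,b)$ to $D_1$ and $(b,a)$ to $D_2$, both with weight $\Delta_{ab}$.

Suppose $a<b$ lie in a cluster $C$. Let $q\in[a,b]$ be divisible by the largest possible power $2^k$. It is the only multiple of $2^k$ in $[a,b]$, so each of $a,b$ equals $q$ or is paired with it. Since $C$ is an interval, $q\in C$. Therefore
\begin{equation}\label{eq:spanner}
d_{D_1}(a,b)\le2\Delta_C\qquad\text{and}\qquad d_{D_2}(b,a)\le2\Delta_C.
\end{equation}

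\paragraph{Bridge edges.}
For every forward edge $e=(u,v)$ and all disjoint clusters $C_u\ni u$ and $C_v\ni v$, add $(C_u^\last,C_v^\first)$ to $D_1$ with weight $\Delta_{C_u}+w(e)+\Delta_{C_v}$.

\begin{claim}\label{clm:dags}
$D_1$ and $D_2$ are dominating DAGs with $O(n\log n+m\log^2(2\Phi))$ edges. For distinct $s,t$, at most one of them contains a path from $s$ to $t$.
\end{claim}
\begin{proof}
All edges of $D_1$ increase in the order $<$, and all edges of $D_2$ decrease. This gives acyclicity and the last assertion. By the triangle inequality, each added edge $(a,b)$ weighs at least $d_G(a,b)$, which gives domination. There are $O(n\log n)$ spanner edges. A vertex lies in at most $h+2$ clusters, so there are at most $m(h+2)^2$ bridge edges.
\end{proof}

\section{Expected Distortion Analysis}
We start with the reduction from paths to edges. It holds for every outcome of the random choices.

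\begin{lemma}\label{lem:path}
For every path $\pi$ from $s$ to $t$ in $G$,
\[
\min\{d_{D_1}(s,t),d_{D_2}(s,t)\}\le w(\pi)+4\sum_{e\in\pi}\cost(e).
\]
\end{lemma}
\begin{proof}
Mark the singleton of each vertex of $\pi$. For each backward edge $e$ of $\pi$, also mark a cluster $C$ that contains both its endpoints and has $\Delta_C=\cost(e)$. The inclusion-maximal marked clusters are disjoint intervals $C_1<\dots<C_k$. They cover $\pi$, each meets $\pi$, and $\sum_i\Delta_{C_i}\le\sum_{e\in\pi}\cost(e)$.

Every backward edge of $\pi$ lies inside one of these intervals. So $\pi$ can leave an interval only for a later one. It follows that $s\in C_1$, that $t\in C_k$, and that $\pi$ has a forward edge $e_i$ from $C_i$ to $C_{i+1}$ for every $i<k$.

If $k=1$, we are done by \eqref{eq:spanner}. Otherwise, follow the route
\[
s\rightsquigarrow C_1^\last\to C_2^\first\rightsquigarrow C_2^\last\to\dots\to C_k^\first\rightsquigarrow t
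\]
in $D_1$, using \eqref{eq:spanner} within clusters and bridge edges between them. Its length is at most
\[
\sum_{i\le k}2\Delta_{C_i}+\sum_{i<k}\big(\Delta_{C_i}+w(e_i)+\Delta_{C_{i+1}}\big)\le w(\pi)+4\sum_{i\le k}\Delta_{C_i}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Claim~\ref{clm:dags} and Lemma~\ref{lem:path} give domination, reachability and sparsity. For the distortion, apply Lemma~\ref{lem:path} to a shortest path. By linearity of expectation, it remains to show that every edge $e=(u,v)$ has
\[
\E[\cost(e)]=O(\log n\cdot\log\log n)\cdot w(e).
\]

Let $C_j(u)$ be the cluster of $u$ in $\cP_j$. If $e$ is backward, there is exactly one $j$ such that $v\in C_{j+1}(u)$ and $e$ is backward in $\cP_j$. Call this event $F_j$; when it occurs, $\cost(e)=2^{j+1}$. Conditioning on $\cP_{j+1}$ and applying Lemma~\ref{lem:ldd} gives
\[
2^{j+1}\Pr[F_j]\le O(\log\log n)\cdot w_j(e)\cdot\E\Big[1+\ln\frac{|C_{j+1}(u)|}{|C_j(u)|}\Big].
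\]
Scales with $2^j\ge2n\cdot w(e)$ contribute nothing, since $w_j(e)=0$. Scales with $2^j\le w(e)$ contribute at most $2w(e)$ in total, since the events $F_j$ are disjoint. Only $O(\log n)$ scales remain, and over them the logarithms telescope to at most $\ln n$. This proves the bound for every $\Phi$. The running time is treated in Section~\ref{sec:time}.\qed

\subsection{Proof of Lemma~\ref{lem:ldd}}\label{sec:ldd}
We first study a single call up to line~\ref{line:list}, on a digraph $H$ with $N$ vertices. Let $Y_i=(B_i^-\cup B_i^+)\setminus\{x_i\}$ be the set of vertices removed at step $i$, apart from the pivot.

\begin{claim}[Late balls are small]\label{clm:small}
For $i\le N$ and $\sigma\in(0,1)$, \ $\Pr[|Y_i|\ge\sigma N]\le(1-\sigma)^{\lfloor\sqrt{i/2}\rfloor}$.
\end{claim}
\begin{proof}
Condition on all radii and on $x_i=x$. For $k\le i$, let
\[
Z_k=\big(B^-_{H[A_k]}(x,\rho_i)\cup B^+_{H[A_k]}(x,\rho_i)\big)\setminus\{x\}
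\]
if $x\in A_k$, and $Z_k=\emptyset$ otherwise. Then $Z_1\supseteq\dots\supseteq Z_i=Y_i$.

Let $k\le\sqrt{i/2}$, so that $k<i$. Fix $x_1,\dots,x_{k-1}$, which determine $Z_k$, and suppose that $|Z_k|\ge\sigma N$. The pivot $x_k$ is uniform on $V(H)\setminus\{x,x_1,\dots,x_{k-1}\}$, and this set contains $Z_k$. So $x_k\in Z_k$ with probability at least $\sigma$. In that case $x_k$ is active, and $x$ lies in one of its two balls because $\rho_k\ge\rho_i$ by \eqref{eq:monotone}. Then $x$ is removed and $Z_{k+1}=\emptyset$. Thus
\[
\Pr[|Z_{k+1}|\ge\sigma N]\le(1-\sigma)\Pr[|Z_k|\ge\sigma N],
\]
and the claim follows by iterating over $k$.
\end{proof}

Fix a vertex $u$, and let $P$ be the part containing it. The \emph{gain} of $u$ in this call is
\[
g=\ln\frac N{|P|}+\one[P\text{ is a core}]\ \ge0.
\]

\begin{claim}[Progress]\label{clm:progress}
Let $\eps=1/25$. Then $\Pr[g\ge\eps]\ge1/2$.
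\end{claim}
\begin{proof}
Call a set \emph{large} if it has at least $(1-\eps)N$ vertices. If no $P_i^\pm$ is large, then $g\ge\eps$.

For step $1$, condition on $\rho_1$. Write $x\to y$ if $d_H(x,y)\le\rho_1<d_H(y,x)$, so that $P_1^+=\{y:x_1\to y\}$. Let $W$ be the set of $x$ for which $\{y:x\to y\}$ is large. Each $x\in W$ has at least $|W|-\eps N$ arrows into $W$. Arrows are never loops and never go both ways, so $|W|(|W|-\eps N)\le|W|^2/2$. Hence $|W|\le2\eps N$, and $P_1^+$ is large with probability at most $2\eps$. The same holds for $P_1^-$.

For the other steps, use $P_i^\pm\subseteq Y_i$ and Claim~\ref{clm:small}. Some $Y_i$ with $i\ge2$ is large with probability at most
\[
\sum_{i\ge2}\eps^{\lfloor\sqrt{i/2}\rfloor}=\sum_{q\ge1}(4q+2)\eps^q<7\eps.
\]
The total failure probability is below $11\eps<1/2$.
\end{proof}

Say that the call \emph{cuts} an edge if the edge is backward in the list of line~\ref{line:list}.

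\begin{claim}[The gain pays for the cut]\label{clm:cut}
An edge $e=(u,v)$ of $H$ is cut with probability $O(w_H(e)/\tau)\cdot\E[g]$.
\end{claim}
\begin{proof}
Let $T$ be the step that removes $u$, and let $T_e\le T$ be the first step that removes $u$ or $v$. The sets $P_i^-,K_i,A_{i+1},P_i^+$ appear in this order in the list, with $A_{i+1}$ split into consecutive parts. So if $e$ is cut, then for $i=T_e$ either
\[
u\in B_i^+\text{ and }v\notin B_i^+,\qquad\text{or}\qquad v\in B_i^-\text{ and }u\notin B_i^-.
\]

Fix $i$. Condition on the order and on $\rho_1,\dots,\rho_{i-1}$, and suppose that $u,v,x_i\in A_i$, as otherwise $e$ is not cut at step $i$. The first alternative requires $a\le\rho_i<a+w_H(e)$, where $a=d_{H[A_i]}(x_i,u)$. By \eqref{eq:texp} and $e^{\lambda_i}-1\ge i^2$, the density of $\rho_i$ on this interval is at most $\frac{\lambda_i}\tau(\Pr[\rho_i\ge a]+i^{-2})$. Moreover, $\rho_i\ge a$ implies $T_e=i$. The second alternative is symmetric, with $a=d_{H[A_i]}(v,x_i)$. Averaging over the conditioning and summing over $i$,
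\begin{equation}\label{eq:cut}
\Pr[e\text{ is cut}]\le\frac{2w_H(e)}\tau\sum_{i=1}^N\lambda_i\big(\Pr[T_e=i]+i^{-2}\big)=O\Big(\frac{w_H(e)}\tau\Big)\cdot\big(1+\E[\ln T]\big).
\end{equation}

Next we compare $\ln T$ with the gain. If $|Y_T|<NT^{-1/4}$, then $|P|\le|Y_T|+1\le2NT^{-1/4}$, because $T\le N$. This rearranges to $\ln T\le4\ln(2N/|P|)$. So in every case
\[
\ln T\le4\ln\frac{2N}{|P|}+\sum_{i=2}^N\ln i\cdot\one\big[|Y_i|\ge Ni^{-1/4}\big].
\]
By Claim~\ref{clm:small}, the sum has expectation at most $\sum_{i\ge2}\ln i\cdot\exp(-i^{-1/4}\lfloor\sqrt{i/2}\rfloor)=O(1)$. Hence $1+\E[\ln T]\le4\E[g]+O(1)$. This is $O(\E[g])$, since $\E[g]\ge\eps/2$ by Claim~\ref{clm:progress}. Substituting in \eqref{eq:cut} proves the claim.
\end{proof}

Now consider the whole recursion of $\Part(H,\Delta)$. The calls containing $u$ form a chain of length at most $|V(H)|$. Let $g_r$ be the gain of $u$ in the $r$-th of them, or $0$ if there is no such call. The logarithms telescope, and $u$ enters a core exactly once, so
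\begin{equation}\label{eq:telescope}
\sum_rg_r=1+\ln\frac{|V(H)|}{|C(u)|}.
\end{equation}
An edge $e=(u,v)$ is backward in the output only if one of these calls contains $v$ and cuts $e$. Condition on the input of the $r$-th call and apply Claim~\ref{clm:cut}. It shows that this call cuts $e$ with probability $O(w_H(e)/\tau)\cdot\E[g_r]$. Summing over $r$, and using \eqref{eq:telescope} and $1/\tau=O(\log\log n)/\Delta$, proves Lemma~\ref{lem:ldd}.\qed

\section{Efficient Implementation}\label{sec:time}
Let $\Phi$ be polynomial in $n$. The algorithm needs no modification.

The SCCs are found and sorted in linear time. Running Dijkstra's algorithm to and from one vertex of each SCC bounds its diameter from above within a factor of $2$. Rounding the largest bound up to a power of two gives a valid $h=O(\log n)$.

In a call to $\Part$, we grow $B_i^+$ and $B_i^-$ by Dijkstra's algorithm, skipping inactive vertices and stopping at radius $\rho_i$. The two searches scan only edges incident to vertices removed at step $i$. So a call on $H$ takes $O((|V(H)|+|E(H)|)\log n)$ time, apart from its recursive calls. Calls at the same scale and recursion depth have disjoint vertex sets, and together take $O(m\log n)$ time.

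To bound the depth, fix a scale and a vertex $u$. By \eqref{eq:telescope}, at most $(1+\ln n)/\eps$ of the calls containing $u$ have gain at least $\eps$. By Claim~\ref{clm:progress}, each call has such a gain with probability at least $1/2$, whatever happened before it. A Chernoff bound shows that $u$ lies in $O(\log n)$ calls w.h.p., and we take a union bound over vertices and scales. All the partitions are thus built in $O(m\log^3n)$ time w.h.p.

Finally, the edges of $D_1,D_2$ and their weights are read off the partitions in $\tilde O(m)$ time, with no distance computations. Halting the algorithm if it exceeds its time bound gives the sampler required by Theorem~\ref{thm:main}.

\section{Conclusion and Open Problems}
Lemma~\ref{lem:path} applies to any laminar order, so a better bound on the expected cost of an edge would immediately give a better embedding. Two questions from \cite{Fil25} are left open here.
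\begin{enumerate}
\item Can the factor $\log\log n$ be removed? In our proof it has a single source: the radii in \eqref{eq:radius} must descend through about $\log\log n$ windows of width $\tau$, all within $[0,\Delta/2]$.
\item Can the sparsity be made independent of $\Phi$? The dependence comes only from the bridge edges.
\end{enumerate}

\end{document}
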